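\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RS}{\hat{\mathbb{C}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
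\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\acosh}{acosh}
\DeclareMathOperator{\re}{Re}

\title{Branched circle packings and decorated\\ discrete uniformization on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a branched Koebe--Andreev--Thurston theorem on the sphere, without the
restriction to polynomial branching. Under a condition on the lengths of edge
cycles, we determine the signed number of circle packings with prescribed
combinatorics and branching. If no two branch vertices are adjacent, it equals the
number of rational functions with generic critical points of the same orders. In
particular, discrete rational functions exist whenever the classical ones do.

We also solve the prescribed cone-angle problem on the sphere, in its
M\"obius-invariant form, for angles in $2\pi\mathbb{N}$ and every decorated discrete
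conformal class with positive radii. Both results rest on a branched version of
Koebe's uniformization by circle domains.
\end{abstract}

\section{Introduction}

To what extent is a rational function determined by its critical points?
\textsc{L.~Goldberg} \cite{Gol} showed that $2d-2$ generic points are the critical
points of exactly $\frac1d\binom{2d-2}{d-1}$ rational functions of degree $d$, up to
M\"obius transformations of the target. \textsc{I.~Scherbak} \cite{Sche} extended this
count to critical points of arbitrary order.

Circle packings provide a discrete model of holomorphic maps. They go back to
\textsc{P.~Koebe} \cite{Koe}, and their use in function theory to
\textsc{W.~Thurston} \cite{RS,Ste}. The role of a critical point is played by a circle
whose neighbours wind around it several times. In the Euclidean and hyperbolic plane
such branched packings are constructed by monotonicity or convexity arguments
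\cite{Bow,Dub}. Neither tool is available on the sphere. The same obstacle appears in
the theory of decorated discrete conformal equivalence of \textsc{A.~Bobenko} and
\textsc{C.~Lutz} \cite{BL}, whose functional is concave for hyperbolic but not for
spherical background geometry. Go beyond polynomials, and one has to expect many
solutions rather than one.

For this reason we count solutions by a mapping degree. We first do so for maps of
multiply connected domains with round boundary, where the count can be reduced to the
classical one. We then deform this problem in two ways, to circle packings and to
decorated discrete conformal classes.

\subsection{Statements, related work, and open problems}

Let $V$ be a finite set. For $\beta\in\NN^V$ write $|\beta|=\sum\beta_v$ and
\[
   \kappa(\beta)\;:=\;\dim\Big(\bigotimes_{v\in V}
   \operatorname{Sym}^{\beta_v}\CC^2\Big)^{\mathrm{SL}_2(\CC)}.
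\]
We put $\kappa(\beta)=0$ if some entry of $\beta$ is negative. By the Clebsch--Gordan
rule, $\kappa(\beta)>0$ if and only if
\begin{equation}\label{eq:RH}
   |\beta|\text{ is even}\qquad\text{and}\qquad
   2\beta_v\le|\beta|\quad\text{for all }v\in V.
\end{equation}
Scherbak's theorem \cite{Sche} states that, for generic distinct points $p_v$, there
are exactly $\kappa(\beta)$ classes of rational functions with local degree
$\beta_v+1$ at $p_v$ and no other critical points.

\paragraph{Branched circle packings.}
Let $K$ be an oriented simplicial triangulation of the sphere with vertices $V$ and
edges $E$. A \emph{circle packing} for $K$ is a family $B=(B_v)_{v\in V}$ of closed
round disks in $\RS$ such that $B_u$ and $B_v$ are externally tangent for all
$uv\in E$. Other pairs of disks may overlap. The complement of the three disks of an
oriented face $uvw$ consists of two curvilinear triangles. The \emph{interstice} of the
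face is the one whose oriented boundary visits the disks in the order $u,v,w$. The
sides of the interstices around $v$ form a closed curve which covers $\partial B_v$
some number $\beta_v+1\ge1$ of times. We call $\beta$ the \emph{branching} of $B$, and
$v$ a \emph{branch vertex} if $\beta_v>0$. Gluing the interstices to cyclic covers of
the disks gives a branched covering of $\RS$ of degree $|\beta|/2+1$. In this sense $B$
is a \emph{discrete rational function}.

Denote by $\cP(K,\beta)$ the set of packings with branching $\beta$ modulo M\"obius
transformations. It is cut out by $|E|$ tangency equations in a manifold of dimension
$|E|$. If it is compact, the Brouwer degree of these equations defines the
\emph{signed number} $N(K,\beta)$ of packings (see Sec.~\ref{sec:tangency}). An
infinitesimally rigid packing contributes $\pm1$.

A simple edge cycle $\gamma$ of $K$ with $|\gamma|$ edges bounds two disks $D$ and
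$D'$. Let $\beta(D)$ be the sum of the $\beta_v$ over the interior vertices of $D$. We
say that $\beta$ satisfies the \emph{cycle condition} if
\begin{equation}\label{eq:cycle}
   |\gamma|\;\ge\;2\min\{\beta(D),\beta(D')\}+3
   \qquad\text{for all simple cycles }\gamma.
\end{equation}
For $j\in\NN^E$ put $(\partial j)_v:=\sum_{e\ni v}j_e$. Subsets of $E$ are identified
with their indicator functions.

\begin{theorem}[branched circle packings of the sphere]\label{thm:packing}
Let $\beta\in\NN^V$ satisfy the cycle condition \eqref{eq:cycle}. Then $\cP(K,\beta)$
is compact and
\begin{equation}\label{eq:count}
   N(K,\beta)\;=\;\sum_{A\subset E}(-1)^{|A|}\,\kappa(\beta-\partial A).
\end{equation}
In particular, a packing with branching $\beta$ exists if this number is not zero.
\end{theorem}

If no edge joins two branch vertices, only $A=\emptyset$ contributes.

\begin{corollary}[existence of discrete rational functions]\label{cor:existence}
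Suppose that $\beta$ satisfies \eqref{eq:cycle} and that no two branch vertices are
adjacent. A circle packing for $K$ with branching $\beta$ exists if and only if
\eqref{eq:RH} holds. The signed number of such packings is $\kappa(\beta)$.
\end{corollary}

In the presence of a symmetry the solutions can be told apart. By a \emph{reflection}
of $K$ we mean a simplicial involution whose fixed point set is a circle.

\begin{corollary}[Catalan many packings]\label{cor:catalan}
In Corollary~\ref{cor:existence}, suppose that there are $2d-2$ branch vertices, that
they all have $\beta_v=1$, and that they are fixed by a reflection of $K$. Then
$\cP(K,\beta)$ has at least $\frac1d\binom{2d-2}{d-1}$ elements.
\end{corollary}

The case $\beta=0$ is the existence part of the Koebe--Andreev--Thurston theorem. The
closest earlier result is due to \textsc{P.~Bowers} and \textsc{K.~Stephenson}
\cite{BS}. They proved existence and uniqueness for \emph{polynomial} branching, where
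one vertex carries half of $|\beta|$. Then $\kappa(\beta)=1$, and removing this vertex
leaves a problem in the hyperbolic plane. There the inequality
$|\gamma|\ge2\beta(D)+3$ is known to be necessary and sufficient \cite{Bow,Dub}. Our
hypothesis \eqref{eq:cycle} is its two-sided version. To our knowledge the existence
problem for non-polynomial branching has remained open; see \cite{Ste,ACS} for
discussions of branching on the sphere.

Two examples illustrate Theorem~\ref{thm:packing}. On the tetrahedron
\eqref{eq:cycle} holds for every $\beta$. For $\beta=(1,1,1,1)$ the formula gives
$2-6+3=-1$, and the packing is the mirror image of the unbranched one. Next, let $K$ be
the bipyramid over an $L$-gon, with $\beta_v=b\ge1$ at the two apices and $\beta_v=0$
elsewhere. The covering must be $z^{b+1}$ and each equatorial disk subtends an angle
less than $\pi$. So a packing can only exist if $L\ge2b+3$, and the constant in
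\eqref{eq:cycle} is optimal.

\paragraph{Decorated spherical metrics.}
Consider a spherical cone metric on the sphere with cone-angles
$\Theta_v=2\pi(\beta_v+1)$. A \emph{decoration} is a choice of pairwise disjoint
embedded closed disks of positive radius centred at the cone points. Its
\emph{fundamental discrete conformal invariant} is a hyperbolic surface with geodesic
boundary, namely the metric induced on the associated locally convex hyperideal
polyhedron. We define it by grafting in Sec.~\ref{sec:decorated}. This extends the
invariant of \cite{BL} in a M\"obius-invariant way: faces need not lie in hemispheres
and bending angles need not be less than $\pi$.

\begin{theorem}[prescribed cone-angles in $2\pi\mathbb{N}$]\label{thm:decorated}
Let $\Sigma$ be a compact hyperbolic surface of genus $0$ with $n\ge3$ labelled
geodesic boundary components, and let $\beta\in\NN^n$. There is a decorated spherical
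metric with cone-angles $2\pi(\beta_v+1)$ and invariant $\Sigma$ if and only if
\eqref{eq:RH} holds. For almost every $\Sigma$ there are at least $\kappa(\beta)$ such
metrics, no two of them M\"obius-equivalent.
\end{theorem}

For $\beta=0$ this is the existence statement in the spherical uniformization theorem
of \cite{BL}, which rests on work of \textsc{I.~Rivin} \cite{Riv} and
\textsc{J.-M.~Schlenker} \cite{Schl}. Undecorated metrics with all angles less than
$2\pi$ were treated by \textsc{I.~Izmestiev} \emph{et al.} \cite{IPW}; see also
\cite{LX} for vertex scalings beyond positive curvature.

\paragraph{Circle domains.}
Let $X$ be a compact Riemann surface of genus $0$ with boundary curves $c_v$,
$v\in V$. A \emph{$\beta$-map} is a holomorphic immersion $f\colon X\to\RS$ which
restricts on each $c_v$ to a $(\beta_v+1)$-fold covering of a round circle. Koebe's
uniformization theorem says that each $X$ has exactly one $0$-map up to M\"obius
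transformations. Let $\cM$ be the moduli space of the surfaces $X$, and $\cD_\beta$ the
space of pairs $(X,f)$ modulo M\"obius transformations.

\begin{theorem}[branched circle domains]\label{thm:domains}
Let $|V|\ge3$. The forgetful map $\cD_\beta\to\cM$ is proper and has degree
$\kappa(\beta)$. Thus $X$ admits a $\beta$-map if and only if \eqref{eq:RH} holds.
\end{theorem}

To pass from Theorem~\ref{thm:domains} to Theorem~\ref{thm:packing} we let the boundary
circles come into contact. This is how Koebe obtained unbranched packings \cite{Koe}.
Branching allows two new phenomena in the limit. The faces may separate into different
scales, and extra sheets may hide in the points of contact. The cycle condition
excludes the first. The second is responsible for the alternating sum in
\eqref{eq:count}.

\paragraph{Open problems.}
Condition \eqref{eq:cycle} is not necessary for existence. On the octahedron, assign
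the same disk to both poles and surround it by a closed chain of four disks. This gives
a non-compact family of packings with $\beta=(0,2,1,1,1,1)$. We do not know a necessary
and sufficient condition, nor an upper bound for the unsigned number of solutions. We
also leave open for which $\Sigma$ some solution in Theorem~\ref{thm:decorated} has
only convex spherical triangles, as required in \cite{BL}.

\section{Branched circle domains and rational functions}

\subsection{Basic definitions}\label{sec:basic}

Let $n=|V|\ge3$. We write $\BB$ for the manifold of closed round disks in $\RS$. It is
oriented by the spherical centre and the spherical radius $\rho\in(0,\pi)$.

For a $\beta$-map $f$, let $B_v$ be the disk bounded by $f(c_v)$ which lies opposite to
the image of a collar of $c_v$. Attach to $c_v$ the $(\beta_v+1)$-fold cyclic cover of
$B_v$ branched over its spherical centre. This \emph{filling} extends $f$ to a rational
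function $F$ with local degree $\beta_v+1$ at distinct points $p_v$ and no other
critical points. Its degree is $d=|\beta|/2+1$. In particular, \eqref{eq:RH} is
necessary for the existence of $f$, and $f$ takes each value at most $d$ times.

The pairs $(F,p)$, up to M\"obius changes of the variable, form a Hurwitz space. It is
a complex manifold with local coordinates $F(p_v)$. Given radii $\rho_v$, let $U_v$ be
the component containing $p_v$ of the preimage of the closed disk of radius $\rho_v$
about $F(p_v)$. Filling identifies the pairs $(X,f)$ with the open set of triples
$(F,p,\rho)$ for which the $U_v$ are pairwise disjoint. So they form an oriented
manifold on which the disks $(B_v)\in\BB^V$ are local coordinates.

M\"obius transformations act on this manifold by post-composition. The action is free
and proper, because $f$ is not constant and $X$ has no automorphism preserving the
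labels. Hence $\cD_\beta$ is an oriented manifold of dimension $3n-6$. We identify
$\cM$ with $\cD_0$. It is connected.

Our compactness arguments use the following fact about the Schwarzian derivative
$\mathcal{S}f$, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:schwarzian}
If a holomorphic immersion $f$ of the unit disk into $\RS$ takes each value at most $m$
times, then $|\mathcal{S}f(0)|\le C(m)$.
\end{lemma}

The lemma applies to a $\beta$-map with $m=2d$, also after reflection across a boundary
curve. Recall that immersions with locally bounded Schwarzian derivatives subconverge
locally uniformly to an immersion once their $2$-jets are normalized at one point.

We also use Thurston's parametrization of projective structures; see \cite{KT} and
\cite[Sec.~4]{Dum}. On a closed surface of genus at least $2$, grafting
$(\Sigma,\lambda)\mapsto\Gr_\lambda\Sigma$ is a homeomorphism from pairs of a marked
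hyperbolic metric and a measured lamination onto the marked complex projective
structures. The holonomy preserves a pleated map $\tilde\Sigma\to\HH^3$. This map is
$1$-Lipschitz, and isometric on the leaves and complementary regions of $\lambda$. If
$\lambda$ is a weighted multicurve, grafting inserts along each curve a flat cylinder
whose height is the weight.

By reflection, a $\beta$-map defines a projective structure on the double of $X$. By
uniqueness, its Thurston coordinates are symmetric. We write
$(X,f)=\Gr_\lambda\Sigma$, where $\Sigma$ is the half with geodesic boundary.

\subsection{Proof of the branched circle domain theorem}\label{sec:degree}

We add a normalization which allows the holes to shrink to points. Let $\cC$ be the
space of tuples of pairwise disjoint closed disks in $\CC$ with centres $p_v$ and radii
$r_v\ge0$. Let $\cR$ be the space of pairs $(F,p)$ as above, with $p\in\CC^V$ and
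\begin{equation}\label{eq:normal}
   F(z)=z+O(1/z)\qquad\text{at }\infty.
\end{equation}
A point of $\cR$ is a point of the Hurwitz space together with an unmarked simple pole.
So the values $F(p_v)$ are again local coordinates. The map $\Wr(F,p):=p$ is
holomorphic.

Let $\cE\subset\cR\times[0,\pi)^V$ be the open set on which the $U_v$ are pairwise
disjoint and miss $\infty$. By Koebe's theorem there is a unique conformal map
$\varphi$, normalized as in \eqref{eq:normal}, from $\RS\setminus\bigcup U_v$ onto the
complement of a tuple $c(F,p,\rho)\in\cC$. The map $c\colon\cE\to\cC$ is continuous, by
uniqueness and Carath\'eodory's kernel theorem (see \cite[Ch.~V]{Golu}). Moreover,
\begin{equation}\label{eq:faces}
   r_v=0\iff\rho_v=0,\qquad\qquad c(F,p,0)=(p,0).
\end{equation}

Denote by $\cE^+$ and $\cC^+$ the subsets where all radii are positive. Via
$f=F\circ\varphi^{-1}$, the points of $\cE^+$ are the normalized $\beta$-maps on circle
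domains. Both $\cE^+\to\cD_\beta$ and $\cC^+\to\cM$ are fibre bundles. Their fibre over
$X$ is the complex manifold of $2$-jets of local coordinates at interior points of $X$.
The map $c$ covers the forgetful map and is the identity on the fibres. So it suffices
to show that $c\colon\cE^+\to\cC^+$ is proper of degree $\kappa(\beta)$.

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
Properness follows from Lemma~\ref{lem:compact} below. Since $\cC^+$ is connected, we
may compute the degree at any point.

By the theorems of Scherbak and Sard, $\Wr$ has a regular value $p$ with exactly
$\kappa(\beta)$ preimages. Choose disjoint closed neighbourhoods $W_i\subset\cR$ of
these preimages which $\Wr$ maps diffeomorphically onto a ball about $p$. Take
$\delta>0$ so small that the boxes $W_i\times[0,\delta]^V$ lie in $\cE$, and that on
them the centres of $c$ differ from $\Wr$ by less than the radius of this ball. Now let
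$\varepsilon\in(0,\delta)$ be small. By Lemma~\ref{lem:compact} and \eqref{eq:faces},
all preimages of $(p,\varepsilon\one)$ lie in the boxes. By compactness,
$r_v>\varepsilon$ on the faces $\rho_v=\delta$.

Consider the linear homotopy from $c$ to the map $(\Wr,\rho)$. It avoids
$(p,\varepsilon\one)$ on the boundary of each box. Indeed, the centres differ from $p$
over $\partial W_i$, the $v$-th radius vanishes on $\rho_v=0$, and it exceeds
$\varepsilon$ on $\rho_v=\delta$. Since $\Wr$ is holomorphic, each box contributes $+1$
to the degree.
\end{proof}

\begin{lemma}[compactness]\label{lem:compact}
A sequence $x_k\in\cE^+$ for which $c(x_k)$ converges in $\cC$ has a subsequence
converging in $\cE$.
\end{lemma}

\begin{proof}
Let $f_k$ be the corresponding normalized $\beta$-maps and $B_v^k$ their disks. By
Lemma~\ref{lem:schwarzian}, a subsequence converges to an immersion $f$ of the limit
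domain. The convergence extends across the boundary circles of positive radius. Thus
$f$ maps such a circle $c_v$ onto a round circle with degree $\beta_v+1$, and $B_v^k$
converges.

Suppose that the $v$-th hole shrinks to a point $p_v$. Since $f$ has finite valence, it
extends meromorphically to $p_v$, say with local degree $m+1$. Let $B$ be a small round
disk centred at $f(p_v)$. For large $k$ there is a curve surrounding the $v$-th hole
which $f_k$ maps onto $\partial B$ with degree $m+1$. On the annulus between this curve
and $c_v$, the map $f_k$ is an immersion with round boundary. Filling both ends gives a
rational function with at most two critical points, of orders $m$ and $\beta_v$. Such a
function is a power map. So $m=\beta_v$ and its degree is $m+1$. The cap attached along
the outer curve already covers the complement of $B$ this many times. Hence
$B_v^k\subset B$, and $B_v^k$ shrinks to $f(p_v)$.

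It follows that $f$ can be filled to a point $(F,p,\rho)\in\cE$. The filling of $f_k$
arises from $F$ by a small displacement of the values $F(p_v)$, which tends to zero.
The radii converge as well. Therefore $x_k\to(F,p,\rho)$.
\end{proof}

\section{Branched circle packings}

\subsection{The tangency equations}\label{sec:tangency}

Two disks with spherical radii $\rho,\rho'$ whose centres are at distance $l$ have the
M\"obius-invariant \emph{inversive distance}
\[
   I\;=\;\frac{\cos\rho\cos\rho'-\cos l}{\sin\rho\sin\rho'}.
\]
Near an externally tangent pair, $I=1$ means that the disks are tangent and $I>1$ that
they are disjoint. An ordered triple of mutually tangent disks can be put into standard
position in exactly one way. So the M\"obius group acts freely and properly on an
invariant neighbourhood in $\BB^V$ of the set of all packings. The quotient $\cB$ is an
oriented manifold of dimension $3|V|-6=|E|$.

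The inversive distances along the edges define $I\colon\cB\to\RR^E$. If the
neighbourhood is small enough, $I^{-1}(\one)$ is the set of all packings. The branching
is locally constant on this set. If $\cP(K,\beta)$ is compact, we define
\[
   N(K,\beta)\;:=\;\deg(I,\cU,\one),
\]
where $\cU$ is a relatively compact neighbourhood of $\cP(K,\beta)$ whose closure
contains no other packings.

It remains to orient $\RR^E$. Each edge $e$ of $K$ defines an isotopy class of arcs on
a marked surface $X$. Let $\ell_e$ be the length of the orthogeodesic in this class,
for the hyperbolic metric with geodesic boundary. These arcs cut $X$ into right-angled
hexagons, and $\ell$ identifies the Teichm\"uller space with $\RR_{>0}^E$. We transport
the orientation of $\cM$ by $\ell$. Let $\tilde\cD_\beta$ be the space of marked
$\beta$-maps. By Theorem~\ref{thm:domains},
\begin{equation}\label{eq:ell}
   \ell\colon\tilde\cD_\beta\to\RR_{>0}^E
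   \quad\text{is proper of degree }\kappa(\beta).
\end{equation}

The half collar about a short arc $e=uv$ is called its \emph{neck}. It is conformally a
rectangle $[0,m]\times[0,\pi]$ whose horizontal sides lie on $c_u$ and $c_v$. By the
collar lemma, $m\to\infty$ as $\ell_e\to0$ (see \cite[Ch.~4]{Bus}).

\subsection{Opening the points of contact}\label{sec:opening}

Let $B\in\cB$ be close to a packing with branching $\alpha$, and suppose that
$I_e(B)>1$ for all edges. For $e=uv$, make $\partial B_u$ and $\partial B_v$
concentric. The annulus between them is foliated by radial segments, the
\emph{cross-cuts} of $e$. Truncate each interstice by three cross-cuts near its cusps.
The two cross-cuts chosen for $e$ bound a sector of the annulus which passes through
the former point of contact.

Given $j\in\NN^E$, lengthen the sector of each edge $e$ by $j_e$ full turns. Then glue
the sectors to the truncated interstices. The result does not depend on the choice of
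cross-cuts. It is a point
\[
   G_j(B)\in\tilde\cD_{\alpha+\partial j}.
\]
We shrink $\cB$ so that this construction applies wherever all $I_e>1$. The disks of
$G_j(B)$ are the $B_v$. So $G_j$ is an orientation-preserving open embedding.

The three disks of a face have a common orthogonal circle. In the hyperbolic plane
bounded by it they span a right-angled hexagon with sides $\acosh I_e$, and these sides
are cross-cuts. In the concentric picture of $e$ the annulus is thin, and the
orthogonal circles of the two adjacent faces are lines through the centre. Each of the
two hexagons takes up about a quarter turn. The sector left between them has angle
$\theta_e+2\pi j_e$, with $\theta_e=\theta_e(B)$ close to $\pi$. Thus $G_j(B)$ is the
grafting of the union of the hexagons along the edges, with weights $\theta+2\pi j$. By
Thurston's theorem, \emph{maps $G_j$ with different $j$ have disjoint images}.

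For $\cU\subset\cB$ we write $\cU^+$ for the subset where all $I_e>1$.

\begin{lemma}\label{lem:short}
Fix $j$, an edge $e$, and a relatively compact set $\cU\subset\cB$. Along any sequence
in $\cU^+$, we have $\ell_e(G_j(B))\to0$ if and only if $I_e(B)\to1$.
\end{lemma}

\begin{proof}
If $I_e\to1$, the sector of $e$ doubles to an annulus whose modulus tends to infinity.
So $\ell_e\to0$. For the converse, represent $\cU$ by a relatively compact subset of
$\BB^V$. The spherical area of a $\beta$-map is at most $4\pi d$. If $\ell_e\to0$, the
length--area inequality gives vertical segments in the neck of $e=uv$ whose spherical
length tends to $0$. They join $\partial B_u$ to $\partial B_v$, so $I_e\to1$.
\end{proof}

\subsection{Proof of the counting theorem}

The main step is the following converse of the construction above. It is proved in
Sec.~\ref{sec:degeneration}.

\begin{proposition}\label{prop:limit}
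Let $\beta$ satisfy the cycle condition. Let $(X_k,f_k)\in\tilde\cD_\beta$ be a
sequence with $\ell_e(X_k)\to0$ for all $e\in E$. Then a subsequence has the form
$G_j(B^k)$, where $j$ is fixed and $B^k$ converges in $\cB$ to a packing with branching
$\beta-\partial j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Take a sequence in $\cP(K,\beta)$. Shrink the disks of its $k$-th term by a
sufficiently small amount and apply $G_0$. By Lemma~\ref{lem:short} we can arrange that
all $\ell_e$ tend to $0$. Proposition~\ref{prop:limit} then yields a convergent
subsequence of packings. So $\cP(K,\beta)$ is compact.

The cycle condition is inherited by all $\alpha\le\beta$. Choose neighbourhoods
$\cU_\alpha$ of the compact sets $\cP(K,\alpha)$ as in Sec.~\ref{sec:tangency}. By
Proposition~\ref{prop:limit}, for small $\varepsilon>0$ the preimage of
$\varepsilon\one$ under \eqref{eq:ell} lies in the finite disjoint union
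\[
   \bigsqcup_{j\,:\,\partial j\le\beta}G_j\big(\cU_{\beta-\partial j}^+\big).
\]
Fix $j$ and put $\cU=\cU_{\beta-\partial j}$. On $\cU^+$ consider the homotopy
\[
   H_s\;=\;s\,(\ell\circ G_j)+(1-s)\acosh I,\qquad 0\le s\le1.
\]
Suppose that $H_s(B)=\varepsilon\one$. For each edge, one of the numbers $\ell_e$ and
$\acosh I_e$ is at most $\varepsilon$ and one is at least $\varepsilon$. By
Lemma~\ref{lem:short}, the first fact forces $I(B)$ to be close to $\one$ when
$\varepsilon$ is small. This keeps $B$ away from $\partial\cU$. For fixed
$\varepsilon$, the second fact bounds $I_e-1$ from below. So these solutions form a
compact subset of $\cU^+$. Hence the degree of $\ell\circ G_j$ at $\varepsilon\one$
equals that of $I$ at $(\cosh\varepsilon)\one$, which is $N(K,\beta-\partial j)$. With
\eqref{eq:ell} we obtain
\begin{equation}\label{eq:bubbles}
   \kappa(\beta)\;=\;\sum_{j\in\NN^E}N(K,\beta-\partial j).
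\end{equation}
Here $N$ is taken to be zero on vectors with a negative entry.

Equation \eqref{eq:bubbles} also holds with $\beta-\partial A$ in place of $\beta$, for
each $A\subset E$. Form the alternating sum over $A$. The term $N(K,\beta-\partial j)$
appears once for each subset of the support of $j$. So all terms with $j\ne0$ cancel,
and \eqref{eq:count} follows.
\end{proof}

\subsection{Analysis of degenerating circle domains}\label{sec:degeneration}

Let $(X_k,f_k)$ be as in Proposition~\ref{prop:limit}. We pass to subsequences without
further mention. The hexagon of a face $t$ converges to an ideal triangle $\Delta_t$.
Denote by $\zeta\in[0,m_k]\times[0,\pi]$ the coordinate on a neck. Seen from either
end, it converges to the standard coordinate $\zeta\in[0,\infty)\times[0,\pi]$ of a
cusp.

By Lemma~\ref{lem:schwarzian} there are M\"obius transformations $M_t^k$ such that
$M_t^k\circ f_k$ converges to an immersion $f_t\colon\Delta_t\to\RS$, locally uniformly
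up to the sides. The side belonging to a vertex $v\in t$ is mapped into the circle
$C_{t,v}=\lim M_t^k(\partial B_v^k)$.

\begin{lemma}[necks]\label{lem:neck}
For each edge $e$ there is a number $a=a_e\ge0$ such that, on its neck,
\begin{equation}\label{eq:neck}
   \big|\mathcal{S}f_k+\tfrac12a^2\big|\;\le\;
   o(1)+C\big(\ee^{-\re\zeta}+\ee^{\re\zeta-m_k}\big),
   \qquad 2\le\re\zeta\le m_k-2.
\end{equation}
Let $t$ be either face adjacent to $e$. In the cusp of $e$, up to a M\"obius
transformation, $f_t=\ee^{-a\zeta}(1+o(1))$ if $a>0$ and $f_t=\zeta+o(1)$ if $a=0$.
These asymptotics may be differentiated.
\end{lemma}

\begin{proof}
The function $\mathcal{S}f_k$ is real on the horizontal sides. So it extends by
reflection to a $2\pi i$-periodic function. By Lemma~\ref{lem:schwarzian} it is
uniformly bounded for $1\le\re\zeta\le m_k-1$. Its constant Fourier coefficient is real
and converges to some number $-a^2/2$. The Cauchy estimates for the other coefficients
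give \eqref{eq:neck}.

Suppose that $a^2<0$. Then the normalized translates of $f_t$ in the cusp converge to
$\ee^{a\zeta}$, which has a real period. This contradicts the bound on the valence. So
we may take $a\ge0$. Finally, $\mathcal{S}f_t$ is a holomorphic function of
$\ee^{-\zeta}$ with value $-a^2/2$ at the origin. The asymptotics are those of a
regular singular point with exponent difference $a$.
\end{proof}

In particular, $f_t$ has a limit $\tau_{t,e}\in\RS$ in the cusp of $e$.

We compare the normalizations of different faces in the ball model of $\HH^3$ with
centre $o$. Recall that a divergent sequence $g_k$ of M\"obius transformations has a
subsequence with $g_k(o)\to x$ and $g_k^{-1}(o)\to y$ for some $x,y\in\RS$. Then
$g_k\to x$ locally uniformly on $(\HH^3\cup\RS)\setminus\{y\}$.

Put $g_{ts}^k=M_t^k(M_s^k)^{-1}$. We say that the faces $t$ and $s$ have the \emph{same
scale} if $g_{ts}^k$ converges. Otherwise we may assume that
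$g_{ts}^k(o)\to x_{ts}\in\RS$. Then $g_{ts}^k\to x_{ts}$ away from $x_{st}$.

\begin{lemma}[change of scale]\label{lem:scale}
\leavevmode
\begin{enumerate}
\item[(i)] If $t$ and $s$ share a vertex $v$ and have different scales, then
$x_{ts}\in C_{t,v}$.
\item[(ii)] If $t$ and $s$ share an edge $e$ with $a_e>0$, then they have different
scales and $x_{ts}=\tau_{t,e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g_{ts}^k$ sends a circle converging to $C_{s,v}$ onto a circle converging to
$C_{t,v}$. This gives (i).

For (ii), let $t$ lie at the end $\re\zeta=0$ of the neck. For real $\xi$, let $A_\xi$
be the M\"obius transformation for which $A_\xi\circ f_k(\xi+\zeta)$ has the same
$2$-jet as $\ee^{-a\zeta}$ at $\zeta=0$. Let $R$ and then $k$ be large. By
\eqref{eq:neck}, $A_\xi A_{\xi+1}^{-1}$ is close to $z\mapsto\ee^{-a}z$ for
$R\le\xi\le m_k-R$. So it maps $Q=\{|z|\le2\}$ into itself and contracts distances by
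the factor $\ee^{-a/2}$. With $L=\lfloor m_k-2R\rfloor$, write
\[
   g_{ts}^k\;=\;\big(M_t^kA_R^{-1}\big)\,\big(A_RA_{R+L}^{-1}\big)\,
   \big(A_{R+L}(M_s^k)^{-1}\big).
\]
The outer factors converge as $k\to\infty$. The middle factor maps $Q$ to a subset of
$Q$ whose diameter tends to $0$. Hence $g_{ts}^k$ diverges and
$x_{ts}\in\bar A_R^{-1}(Q)$, where $\bar A_R$ is defined like $A_R$ but for $f_t$. By
the same contraction, the disks $\bar A_R^{-1}(Q)$ shrink to a point as $R\to\infty$
through the integers. They contain $f_t(R)$, so this point is $\tau_{t,e}$.
\end{proof}

Fix $w\in\RS$ and choose a coordinate in which $w=\infty$. Let $\psi_{t,v}(w)\ge0$ be
the total angle through which the side of $f_t$ on $C_{t,v}$ turns. It is zero if
$w\in C_{t,v}$. Put $\sigma_{t,e}(w)=1$ if $\tau_{t,e}=w$, and $\sigma_{t,e}(w)=-1$
otherwise.

\begin{lemma}[angle inequality]\label{lem:angle}
For each face $t$ and each $w\in\RS$,
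\[
   \sum_{v\in t}\psi_{t,v}(w)\;\ge\;\pi+\pi\sum_{e\subset t}\sigma_{t,e}(w)\,a_e.
\]
\end{lemma}

\begin{proof}
Cut off the cusps along $\re\zeta=R$ and apply the Gau{\ss}--Bonnet theorem to the flat
metric $|df_t|$. There are six right angles. By Lemma~\ref{lem:neck}, $f_t''/f_t'$
tends to $\sigma_{t,e}a_e$ in the cusp of $e$. So the total geodesic curvature of this
cut tends to $\pi\sigma_{t,e}a_e$. All poles of $f_t$ are simple. Each of the $\nu$
interior poles contributes $4\pi$, and each of the $\nu'$ poles on the sides
contributes $2\pi$. Let $T$ be the total geodesic curvature of the three sides. Then
\[
   T+\pi\sum\sigma_{t,e}a_e+3\pi+4\pi\nu+2\pi\nu'\;=\;2\pi.
\]
The claim follows because $\sum\psi_{t,v}\ge-T$.
\end{proof}

The next lemma is the only place where the cycle condition enters. It adapts the angle
count behind the planar cycle condition \cite{Bow,Dub}. The new point is to view the
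configuration from an intermediate scale, where this count applies to both sides of a
cycle.

\begin{lemma}\label{lem:onescale}
All faces have the same scale.
\end{lemma}

\begin{proof}
Suppose that $t_0$ and $t_1$ have different scales. Put $o_t^k=(M_t^k)^{-1}(o)$. The
length of the geodesic segment from $o_{t_0}^k$ to $o_{t_1}^k$ tends to infinity. There
are only finitely many faces. So the segment contains a point whose distance from all
$o_t^k$ tends to infinity. Composing $f_k$ with a M\"obius transformation, we may
assume that this point is $o$. Then
\[
   o_t^k\to y_t\in\RS,\qquad M_t^k(o)\to w_t\in\RS,\qquad y_{t_0}\ne y_{t_1}.
\]
Below, $\psi_{t,v}$ and $\sigma_{t,e}$ are evaluated at $w_t$. We make three
observations.

\smallskip
(a) \emph{For each vertex, $\sum_{t\ni v}\psi_{t,v}\le2\pi(\beta_v+1)$.} Pull back to
$c_v$ the angle measure of $\partial B_v^k$ about its spherical centre. The total mass
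is $2\pi(\beta_v+1)$. Under $M_t^k$, the angle measure becomes the arc length in the
visual metric from $M_t^k(o)$, normalized to mass $2\pi$. If $w_t\notin C_{t,v}$, it
converges to the Euclidean angle measure in a coordinate with $w_t=\infty$. The sides
of different hexagons are disjoint. So (a) follows by exhausting the sides with compact
arcs.

\smallskip
(b) \emph{If $t$ and $s$ share the edge $e$, then
$(\sigma_{t,e}+\sigma_{s,e})\,a_e\ge0$.} We may assume that $a_e>0$ and
$\sigma_{s,e}=-1$. By Lemma~\ref{lem:scale}\,(ii), $w_s\ne x_{st}$. Therefore
$w_t=\lim g_{ts}^k(M_s^k(o))=x_{ts}=\tau_{t,e}$, that is, $\sigma_{t,e}=1$.

\smallskip
(c) \emph{If $y_t\ne y_s$, then $t$ and $s$ have different scales and $x_{ts}=w_t$.}
Indeed, $M_t^k\to w_t$ away from $y_t$. So $g_{ts}^k(o)=M_t^k(o_s^k)\to w_t$.

\smallskip
The faces with $y_t=y_{t_0}$ form a non-empty proper subset of all faces. Its boundary
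is a non-empty graph with even degrees, so it contains a simple cycle $\gamma$. Let
$v\in\gamma$ and let $t$ be any face at $v$. Some face $s$ at $v$ has $y_s\ne y_t$. By
(c) and Lemma~\ref{lem:scale}\,(i), $w_t\in C_{t,v}$. Hence $\psi_{t,v}=0$. Likewise,
(c) and Lemma~\ref{lem:scale}\,(ii) show that $\sigma_{t,e}a_e\ge0$ for each edge $e$
of $\gamma$ and both adjacent faces $t$.

Let $D$ be either of the disks bounded by $\gamma$, and let $n_D$ be its number of
interior vertices. It has $2n_D+|\gamma|-2$ faces. Sum the inequality of
Lemma~\ref{lem:angle} over these faces. By (a), (b) and the previous paragraph,
\[
   \pi\,(2n_D+|\gamma|-2)\;\le\;2\pi\,\big(\beta(D)+n_D\big).
\]
So $|\gamma|\le2\beta(D)+2$ for both sides of $\gamma$. This contradicts
\eqref{eq:cycle}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By Lemma~\ref{lem:onescale} we can normalize $f_k$ so that all $M_t^k$ are the
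identity. By Lemma~\ref{lem:scale}\,(ii), all $a_e$ vanish. Realize $\Delta_t$ in the
unit disk. The Schwarzian derivative of $f_t$ then extends to a quadratic differential
on the double of $\Delta_t$, with at most simple poles at the three cusps. So it is
zero, and $f_t$ is a M\"obius transformation. Its image is an interstice of three
mutually tangent disks, with the prescribed orientation. Hence the disks $B^k$ of $f_k$
converge to a packing.

It remains to identify $f_k$ on the neck of an edge $e=uv$. Up to a real factor there
is a unique M\"obius vector field $Y_k$ tangent to both $\partial B_u^k$ and
$\partial B_v^k$. We scale it to converge to a parabolic field, which vanishes at the
limiting point of contact. Its pullback to the neck is $h_k(\zeta)\,\partial_\zeta$,
where $h_k$ is holomorphic and real on the horizontal sides. So $h_k$ extends to the
doubled neck, which is an annulus. Near each end it converges to a non-zero constant,
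because $f_t$ is a M\"obius function of $\zeta$. By the argument principle, $h_k$ has
no zeros between the two ends.

Trim the neck at both ends along curves orthogonal to $h_k\partial_\zeta$. Then
$\int d\zeta/h_k$ maps it onto a rectangle, on which $f_k$ is given by the flow of
$Y_k$. The image of the side on $c_u$ starts at a definite distance before the point of
contact and ends at a definite distance behind it. If the two circles met, their common
points would be zeros of $Y_k$ close to the point of contact. The flow could not pass
them. So the disks are disjoint and $Y_k$ is a rotation in the concentric picture. The
neck is therefore the sector of Sec.~\ref{sec:opening}, lengthened by some number
$j_e\ge0$ of full turns.

On the rest of each hexagon, $f_k$ is close to the embedding $f_t$. So it parametrizes
the truncated interstice. Thus $(X_k,f_k)=G_j(B^k)$. Since $\partial j\le\beta$, we may
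assume that $j$ does not depend on $k$.
\end{proof}

\subsection{Symmetric triangulations}

Consider a real rational function whose $2d-2$ critical points are real and simple. The
preimage of $\RR\cup\{\infty\}$ meets the upper half-plane in $d-1$ disjoint arcs. They
define a non-crossing \emph{matching} of the critical points. \textsc{A.~Eremenko} and
\textsc{A.~Gabrielov} \cite{EG} proved that, for any $2d-2$ distinct real points, each
of the $\frac1d\binom{2d-2}{d-1}$ non-crossing matchings is realized by exactly one
class of real rational functions.

\begin{proof}[Proof of Corollary~\ref{cor:catalan}]
The reflection of $K$ acts on $\cR$, $\cE$ and $\cC$ by complex conjugation combined
with a permutation of the labels. The fixed point sets are manifolds, and $c$ restricts
to a map between them. The surface $X_\varepsilon$ with $\ell=\varepsilon\one$ is
symmetric. So it is represented by a fixed point $(p,r)$ of $\cC^+$. We work over the
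component of the fixed set containing this point.

The matching of $F$ is locally constant. So the part of the fixed set of $\cE^+$ with a
given matching $\mu$ is open and closed, and $c$ is proper on it. By \cite{EG}, $\Wr$
is a continuous bijection on the corresponding part of the fixed set of $\cR$, hence a
homeomorphism. Repeat the computation of Sec.~\ref{sec:degree} at small radii with the
same centres $p$. There is now exactly one box, so the degree modulo $2$ is $1$. Thus
$X_\varepsilon$ carries a symmetric $\beta$-map with matching $\mu$.

Let $\varepsilon\to0$ and apply Proposition~\ref{prop:limit}. We have $j=0$, because no
two branch vertices are adjacent. The reflections permuting the disks $B^k$ converge to
a reflection of the limit packing. Fill the disks with branch values on the respective
circles of reflection. The matching does not depend on this choice, since it is locally
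constant. For the same reason it passes to the limit. A packing has at most one
anti-M\"obius symmetry inducing the given reflection of $K$. So its matching is a
M\"obius invariant, and different matchings give different packings.
\end{proof}

\section{Connections to decorated discrete conformal equivalence}\label{sec:decorated}

A spherical cone metric on the sphere with angles $2\pi(\beta_v+1)$ has trivial
holonomy. So it is the pullback of the round metric by a rational function. By
Sec.~\ref{sec:basic}, removing the disks of a decoration gives a $\beta$-map, and
filling reverses this. Thus $\cD_\beta$ is the space of decorated spherical metrics
with these angles, up to M\"obius-equivalence.

\begin{definition}
The \emph{fundamental discrete conformal invariant} of
$(X,f)=\Gr_\lambda\Sigma\in\cD_\beta$ is the hyperbolic surface $\Sigma\in\cM$.
\end{definition}

Suppose that the metric has a weighted Delaunay tessellation in the sense of \cite{BL}.
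The truncated base faces of its hyperideal pyramids, together with their exterior
dihedral angles, exhibit $(X,f)$ as a grafting. So $\Sigma$ is the convex core of the
invariant defined there. In general we have the following polyhedral structure.

\begin{lemma}\label{lem:polyhedral}
Let $\Gr_\lambda\Sigma\in\cD_\beta$. The lamination $\lambda$ consists of at most
$3n-6$ orthogeodesic arcs, which cut $\Sigma$ into right-angled polygons. Each arc is a
shortest path between its endpoints, and its weight is less than $2\pi(d+1)$.
\end{lemma}

\begin{proof}
The holonomy of $X$ is trivial. So the pleated map descends to a $1$-Lipschitz map
$\Sigma\to\HH^3$. A geodesic segment which does not cross $\lambda$ is mapped
isometrically. It is therefore a shortest path. Hence the leaves in $\Sigma$ have
bounded length, and every closed geodesic crosses $\lambda$, including the boundary
curves.

A leaf meets the boundary orthogonally, since otherwise it would cross its mirror
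image. Thus $\lambda$ is a finite system of disjoint orthogeodesics. The complementary
regions contain no closed geodesics, so they are polygons. Finally, an arc of weight
$\theta$ contributes a sector of angle $\theta$ to $X$. On this sector $f$ takes some
value at least $\lfloor\theta/2\pi\rfloor$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decorated}]
The necessity of \eqref{eq:RH} was noted in Sec.~\ref{sec:basic}. For $0\le s\le1$,
define $\Phi_s\colon\cD_\beta\to\cM$ by sending $\Gr_\lambda\Sigma$ to the conformal
structure of $\Gr_{s\lambda}\Sigma$. By Thurston's theorem this is a homotopy from the
invariant $\Phi_0$ to the forgetful map $\Phi_1$. We will show that it is proper. Then
$\Phi_0$ has degree $\kappa(\beta)$ by Theorem~\ref{thm:domains}, and it is onto if
\eqref{eq:RH} holds.

Suppose that the double of $\Sigma$ has a very short closed geodesic, with a collar of
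half-width $W$. Below, $C$ denotes constants depending only on $n$ and $d$. The part of
the collar in either half is empty or has diameter at most $2W+C$. By
Lemma~\ref{lem:polyhedral}, each arc of $\lambda$ therefore spends length at most
$2W+C$ in it. The number and the weights of the arcs are bounded. So the grafted collar
in $\Gr_{s\lambda}\Sigma$ has area at most $C(W+1)$, while every path across it has
length at least $2W$. Its modulus is at least $4W^2/(C(W+1))$. This tends to infinity
with $W$, uniformly in $s$.

Now let $Z_k=\Gr_{\lambda_k}\Sigma_k$ be a sequence for which $\Phi_{s_k}(Z_k)$
converges. By the previous paragraph and Mumford's compactness criterion, $\Sigma_k$
subconverges. By Lemma~\ref{lem:polyhedral}, the arcs of $\lambda_k$ have bounded
lengths and weights. So $\lambda_k$ subconverges, and hence $\Phi_1(Z_k)$ does. Since
$\Phi_1$ is proper, $Z_k$ subconverges. This proves that the homotopy is proper.

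For the last assertion, complete $\lambda$ to a decomposition of $\Sigma$ into hexagons
by adding orthogeodesic diagonals. The lengths of these arcs are coordinates of
$\Sigma$. They equal $\acosh I$ for the corresponding pairs of disks, so they are
analytic in the coordinates $(B_v)$. If no diagonal is needed, the decomposition
persists under small perturbations, and $\Phi_0$ is analytic near this point. If a
diagonal is needed, some polygon meets at least four distinct boundary circles, and
these have a common orthogonal circle. Such points form a null set, on which $\Phi_0$
is given by countably many analytic maps. By Sard's theorem, almost every $\Sigma$ lies
outside the image of this set and is a regular value. Each of its preimages contributes
$\pm1$ to the degree. So there are at least $\kappa(\beta)$ of them.
\end{proof}

\appendix
\section{A bound for the Schwarzian derivative}\label{app}

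Lemma~\ref{lem:schwarzian} is a known extension of the Kraus--Nehari bound for
univalent functions. We include a proof by \textsc{L.~Zalcman}'s rescaling method
\cite{Zal}.

\begin{proof}[Proof of Lemma~\ref{lem:schwarzian}]
Suppose that $|\mathcal{S}f_k(0)|\to\infty$ for a sequence of such maps. Let $z_k$
maximize $(\frac12-|z|)^2\,|\mathcal{S}f_k(z)|$ on $\{|z|\le\frac12\}$, and put
\[
   g_k(z)\;=\;f_k\big(z_k+|\mathcal{S}f_k(z_k)|^{-1/2}z\big).
\]
Then $|\mathcal{S}g_k(0)|=1$, and $|\mathcal{S}g_k|\le4$ on disks exhausting $\CC$.
After normalization, a subsequence converges to an immersion $g\colon\CC\to\RS$ with
$|\mathcal{S}g(0)|=1$. By Hurwitz's theorem $g$ takes each value at most $m$ times. So
it is rational, by Picard's theorem. A rational function with at most one critical
point is a M\"obius transformation. Hence $\mathcal{S}g=0$, a contradiction.
\end{proof}

\end{document}
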